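\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Sharp conditions for upper tail large deviations of discrete $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rightmost particle of a discrete $\beta$-ensemble, $\beta=2\theta$, whose potentials $V_N$ are continuous, confining and converge locally uniformly to $V$. For rational $\theta$ we prove the upper tail large deviation principle of Das and Dimitrov with no further assumption. For irrational $\theta$ we show that it fails for a generic continuous potential. It holds when $V_N-V=o(1/\log N)$ and $V$ has modulus of continuity $o\big(1/(\log\frac1\delta\,\log\log\log\frac1\delta)\big)$, and neither $o$ can be replaced by $O$. When $V_N-V$ has order $1/\log N$ we determine the exact worst-case rate function.
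\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Discrete $\beta$-ensembles}
Fix $\theta>0$. Let $\mathbb W_N$ be the set of vectors $(\ell_1,\dots,\ell_N)$ with $\ell_i=\lambda_i+(N-i)\theta$, where $\lambda_1\ge\dots\ge\lambda_N\ge0$ are integers. The \emph{discrete $\beta$-ensemble} with potential $V_N$ is the probability measure on $\mathbb W_N$ given by
\begin{equation}\label{PDef}
\P_N(\vec\ell)=\frac1{Z_N}\prod_{i<j}Q_\theta(\ell_i-\ell_j)\prod_{i=1}^Ne^{-NV_N(\ell_i/N)},\qquad
Q_\theta(x)=\frac{\Gamma(x+1)\Gamma(x+\theta)}{\Gamma(x)\Gamma(x+1-\theta)}.
\end{equation}
Borodin, Gorin and Guionnet \cite{BGG} introduced these measures as lattice versions of the log-gas at inverse temperature $\beta=2\theta$. They arise from Jack symmetric functions and from random tilings.

This paper concerns the large deviation principle (LDP) for the rightmost particle $\ell_1$. For continuous log-gases see \cite{BDG,BoG,FGSW,WZ}. For gases in which all particles share one lattice, which include \eqref{PDef} with $\theta=1$, the problem was treated by Johansson \cite{Jo} and F\'eral \cite{Fe}. They require only that the potentials be continuous and confining, that they converge locally uniformly to some $V$, and that the upper tail rate function be positive beyond the edge. Their formula for that function is corrected in \cite[Section 7.4]{DD}.

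For general $\theta$ each particle lives on its own lattice, so the particles cannot be relabeled. Das and Dimitrov \cite[Theorem 1.7]{DD} obtained both tails of $\ell_1$ in this setting. They assume that $V_N-V=o(N^{-3/4})$ on compact sets and that $V$ is differentiable with a bound on $V'$. For the upper tail they also assume positivity of the rate function. They suggest that the exponent $3/4$ could be lowered to any number above $1/2$. Later, Dimitrov and Zhang \cite{DZ} proved the LDP for the empirical measure with no rate of convergence and no smoothness, and Borot, Gorin and Guionnet \cite{BoGG} developed the global asymptotics of ensembles with several groups of particles. To our knowledge, the theorem of \cite{DD} has remained the most general upper tail LDP for \eqref{PDef}.

It is natural to ask whether continuity and locally uniform convergence also suffice for the upper tail. We show that the answer is yes if and only if $\theta$ is rational, and we find the optimal hypotheses when $\theta$ is irrational. Positivity of the rate function is not needed in either case.

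\subsection{Main results}

\subsubsection{Assumptions and basics from potential theory}

\begin{definition}\label{Ass}
A continuous function $V:[0,\infty)\to\mathbb R$ is \emph{admissible} if for some $\xi,C_0>0$
\begin{equation}\label{growth}
V(x)\ge(1+\xi)\theta\log(1+x^2)-C_0\qquad\text{for all }x\ge0 .
\end{equation}
Throughout, the $V_N$ are continuous, satisfy \eqref{growth} with common constants, and converge to $V$ uniformly on compact subsets of $[0,\infty)$.
\end{definition}

The measure \eqref{PDef} is then well defined for $N\ge1/(\xi\theta)$, see \cite[Remark 1.2]{DD}. For $s\in[\theta,\infty]$ let $\mathcal A_s$ be the set of probability densities on $[0,s]$ that are bounded by $1/\theta$, and put
\[
I_V(\psi)=\iint\Big(-\theta\log|x-y|+\frac{V(x)+V(y)}2\Big)\psi(x)\psi(y)\,dx\,dy,\qquad F^s_V=\inf_{\mathcal A_s}I_V .
\]
We use the following facts from \cite[Theorem 2.1]{DS}; see also \cite[Lemmas 1.3 and 1.6]{DD}. The functional $I_V$ has a unique minimizer $\phi$ on $\mathcal A_\infty$, and $\phi$ has compact support. Let $b\ge\theta$ be the right endpoint of this support. The function
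\[
G(x)=V(x)-2\theta\int\log|x-v|\,\phi(v)\,dv
\]
is continuous, and $G(x)\ge G(b)$ for almost every $x\ge0$ with $\phi(x)<1/\theta$. In particular $G\ge G(b)$ on $[b,\infty)$. By \eqref{growth}, $G(x)\to\infty$ as $x\to\infty$. Hence
\[
J(t)=J_V(t)=\min_{y\ge\max(t,b)}G(y)-G(b),\qquad t\ge0,
\]
is continuous, nondecreasing and unbounded, and it vanishes on $[0,b]$.

Write $\omega_K(f;\delta)=\sup\{|f(x)-f(y)|:x,y\in K,\ |x-y|\le\delta\}$ and $\operatorname{osc}_Kf=\sup_Kf-\inf_Kf$. We omit $K$ when $K=[0,\infty)$. Set
\[
\omega_*(\delta)=\frac1{\log(1/\delta)\,\log\log\log(1/\delta)},\qquad0<\delta\le\delta_0:=e^{-16}.
\]
The function $\omega_*$ is increasing and $\omega_*(\delta)/\delta$ is decreasing. We call $V$ \emph{regular} if $\omega_K(V;\delta)=o(\omega_*(\delta))$ as $\delta\to0$ for every compact $K\subset(0,\infty)$. For example, every $V$ that is locally H\"older on $(0,\infty)$ is regular.

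\subsubsection{Large deviation principle}

\begin{theorem}\label{TMain}
Let $V_N$ and $V$ be as in Definition \ref{Ass}.
\begin{enumerate}
\item[(a)] For $t\ge\theta$ we have $\lim_{N\to\infty}N^{-2}\log\P_N(\ell_1\le tN)=F_V^\infty-F_V^t$.
\item[(b)] For $t\ge0$ we have $\liminf_{N\to\infty}N^{-1}\log\P_N(\ell_1\ge tN)\ge-J(t)$. Moreover,
\begin{equation}\label{UT}
\lim_{N\to\infty}\frac1N\log\P_N(\ell_1\ge tN)=-J(t)\qquad\text{for all }t\ge0
\end{equation}
under any one of the following conditions:
\begin{enumerate}
\item[(i)] $\theta$ is rational;
\item[(ii)] $V$ is regular, and $\sup_K|V_N-V|=o(1/\log N)$ for every compact $K\subset(0,\infty)$;
\item[(iii)] for every compact $K\subset(0,\infty)$ there is $c>0$ with $\omega_K(V_N;1/N)=O(N^{-c})$.
\end{enumerate}
\item[(c)] If one of \textup{(i)--(iii)} holds and $J>0$ on $(b,\infty)$, then $\ell_1/N$ satisfies the full LDP at speed $N$. The good rate function is $G-G(b)$ on $[b,\infty)$ and $+\infty$ on $[0,b)$.
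\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 1.7]{DD} imply both (ii) and (iii). Condition (iii) asks for no rate of convergence and no regularity of $V$. For instance, it holds for the Jack measures of \cite[Section 6.3]{DD} with any Plancherel parameters $s_N$ such that $s_N/N$ has a positive finite limit.

Part (a) follows from standard arguments, close to those of \cite{DZ}, and is included for completeness. The new content is in (b), (c) and the next two theorems. As in the main theorem of \cite{DD}, we work on the half-line and keep the growth condition \eqref{growth}.
\end{remark}

\subsubsection{Optimality of the assumptions}
The next result gives the exact effect of an error of order $1/\log N$.

\begin{theorem}\label{TRate}
Let $V$ be admissible and regular, and let $\gamma\in[0,\infty)$.
\begin{enumerate}
\item[(a)] If $\limsup_{N}\,(\log N)\operatorname{osc}_K(V_N-V)\le\gamma$ for every compact $K\subset(0,\infty)$, then
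\[
\limsup_{N\to\infty}\frac1N\log\P_N(\ell_1\ge tN)\le-\max(J(t)-\gamma,0)\qquad\text{for all }t\ge0 .
\]
\item[(b)] If $\theta$ is irrational and $\gamma>0$, there are continuous $V_N$ with $0\le V-V_N\le\gamma/\log N$ and
\[
\lim_{N\to\infty}\frac1N\log\P_N(\ell_1\ge tN)=-\max(J(t)-\gamma,0)\qquad\text{for all }t\ge0 .
\]
\end{enumerate}
\end{theorem}

Thus, for irrational $\theta$, regular $V$ and positive numbers $r_N\to0$, formula \eqref{UT} holds for all sequences with $|V_N-V|\le r_N$ if and only if $r_N\log N\to0$. The regularity in (ii) and the power in (iii) are optimal as well.

\begin{theorem}\label{TCounter}
Let $\theta$ be irrational.
\begin{enumerate}
\item[(a)] There are an admissible $V$ with $\omega(V;\delta)=O(\omega_*(\delta))$ and a point $t$ with $J(t)>0$ such that, for $V_N\equiv V$, we have $\limsup_N\P_N(\ell_1\ge tN)=1$.
\item[(b)] Let $\sigma_N\to0$ with $\sigma_N=N^{-o(1)}$, let $V$ be admissible and locally Lipschitz on $(0,\infty)$, and let $t\ge0$. There are continuous $V_N\to V$ uniformly, with $\omega_K(V_N;1/N)=O(\sigma_N)$ for every compact $K\subset(0,\infty)$, such that $\P_N(\ell_1\ge tN)\to1$.
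\item[(c)] Let $V$ be admissible. For all $f$ in a dense $G_\delta$ subset of the space $C_b$ of bounded continuous functions on $[0,\infty)$, the ensembles with $V_N\equiv V+f$ satisfy $\limsup_N\P_N(\ell_1\ge tN)=1$ for every $t$.
\end{enumerate}
\end{theorem}

In (c) the sequence $\ell_1/N$ is not even tight, although the empirical measure converges to a compactly supported limit.

\subsubsection{Ideas behind the proof}
The following discussion is heuristic. Take $G(b)=0$, so that a particle at $x>b$ costs energy $NG(x)$. If $\theta$ is irrational, the lattices of different particles are disjoint. A perturbation of $V$ of size $\sigma$ can therefore give particle $i$, and no other, a reward $N\sigma$ at a site $y_i$. Particles cannot pass each other, so bringing the first one back to $y_{k+1}$ dislodges $k$ of them. This loses $Nk\sigma$ and gains $N\sum_{i\le k}(G(y_i)-G(y_{k+1}))$. The two amounts roughly balance for every $k$ when $G(y_i)=\sigma\log(N/i)$, and then the first particle rests at height $\sigma\log N$. Conversely, averaging these moves over $k$ with weights $1/(k(k+1))$ shows that it cannot rest higher.

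A second move removes the top $k$ particles and reinserts them among or below the top $u$, shifting the other $u-k$ by less than one lattice step. For rational $\theta$ and suitable $k$ no shift is needed. For irrational $\theta$, optimizing $u/k$ at each scale produces the triple logarithm.

Comparing a configuration with a transported copy of itself is the method of \cite[Sections 3 and 5]{DD}, where one outlier is removed at a time. The new ingredients here are the moves of many particles, their combination across scales, and the constructions showing that the resulting bounds are attained.

\subsection{Outline and notation}
Section \ref{S2} contains global estimates and the proof of Theorem \ref{TMain}(a). Section \ref{S3} proves the rest of Theorem \ref{TMain} and Theorem \ref{TRate}(a). Section \ref{S4} proves Theorems \ref{TRate}(b) and \ref{TCounter}. Two technical lemmas are proved in Section \ref{S5}.

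We identify $\vec\ell$ with the set $X=\{x_1>\dots>x_N\}$, where $x_i=\ell_i/N$. We write $\X_N$ for the family of these sets, and $\mu_N=N^{-1}\sum_i\delta_{x_i}$. A finite set is \emph{separated} if distinct points are at distance at least $\theta/N$. With $\LL_i=N^{-1}(\mathbb Z+(N-i)\theta)$, the family $\X_N$ consists of the separated $N$-point subsets of $[0,\infty)$ with $x_i\in\LL_i$ for all $i$. Separation means that $Nx_i-(N-i)\theta$ is nonincreasing in $i$. It is therefore preserved when every $x_i$ is rounded up to $\LL_i$, or when every $x_i$ is rounded down.

Put $L=\log N$, $\Lambda(x)=\log(1+x^2)$ and $\rho(\delta)=\delta\log(e+1/\delta)$. For a finite set $Z\subset[0,\infty)$ define
\[
\E(Z)=\sum_{z\in Z}V_N(z)-\frac\theta N\sum_{z\ne z'\in Z}\log|z-z'|,\qquad
U_Z(x)=\frac1N\sum_{z\in Z}\log\max\Big(|x-z|,\frac\theta N\Big).
\]
Adding one constant to $V$ and to all $V_N$ changes none of our statements, so we assume $G(b)=0$ unless we say otherwise. Throughout, $N$ is large. The constants $C$ do not depend on $N$, on the configuration, or on particle indices. The norm $\|\cdot\|$ is the supremum norm.

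\section{Global estimates and lower tail LDP}\label{S2}

We use two elementary lemmas, whose proofs are in Section \ref{S5}.

\begin{lemma}\label{LSep}
Fix $A\ge1$. If $Z\subset[0,A]$ is separated and $|Z|\le k\le N$, then for $x,y\in[0,A]$
\[
|U_Z(x)|\le C\rho(k/N),\qquad|U_Z(x)-U_Z(y)|\le C\rho(|x-y|).
\]
If $Z_N$ are such sets and $N^{-1}\sum_{z\in Z_N}\delta_z$ converges weakly to a bounded density $\psi$, then $U_{Z_N}(x)\to\int\log|x-v|\psi(v)\,dv$ uniformly on $[0,A]$.
\end{lemma}

\begin{lemma}\label{LWeight}
The probability $\P_N(X)$ is proportional to $\exp(-N\E(X)+R(X))$, where $|R(X)|\le CNL$ and $|R(X)-R(X')|\le C|X\setminus X'|L$ for all $X,X'\in\X_N$.
\end{lemma}

For $E\subset\X_N$ put $\mathcal Z(E)=\sum_{X\in E}e^{-N\E(X)}$. The next proposition follows the classical argument of \cite{BG,Jo,Fe}.

\begin{proposition}\label{PGlobal}
\textup{(a)} If $\limsup_NN^{-2}\log\mathcal Z(E_N)=-r>-\infty$, then along a subsequence there are configurations in $E_N$ whose empirical measures converge weakly to some $\psi\in\mathcal A_\infty$ with $I_V(\psi)\le r$.

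\textup{(b)} For $t\in[\theta,\infty)$ we have $\liminf_NN^{-2}\log\mathcal Z(x_1\le t)\ge-F_V^t$.
\end{proposition}

\begin{proof}
(a) Let $\widetilde V_N=(NV_N-\Lambda)/(N-1)$ and $\mathsf k_N(x,y)=-\theta\log|x-y|+\frac12\widetilde V_N(x)+\frac12\widetilde V_N(y)$. Then
\[
N\E(X)=\sum_{i\ne j}\mathsf k_N(x_i,x_j)+\sum_i\Lambda(x_i),\qquad\mathsf k_N(x,y)\ge\frac{\xi\theta}4(\Lambda(x)+\Lambda(y))-2C_0,
\]
by \eqref{growth} and $2\log|x-y|\le\Lambda(x)+\Lambda(y)$. Also, for each $i$,
\begin{equation}\label{latsum}
\sum_{x\in\LL_i,\ x\ge0}e^{-\Lambda(x)}\le1+\pi N/2\le3N .
\end{equation}
Hence along a subsequence there are configurations in $E_N$ with $N^{-2}\sum_{i\ne j}\mathsf k_N(x_i,x_j)\le r+o(1)$. Their empirical measures are tight by the lower bound on $\mathsf k_N$. By separation, any limit point $\psi$ lies in $\mathcal A_\infty$. Let $\mathsf k$ be the kernel of $I_V$. For fixed $M$, the functions $\min(\mathsf k_N,M)$ converge uniformly to the bounded continuous function $\min(\mathsf k,M)$. The diagonal contributes $M/N$ to $\iint\min(\mathsf k_N,M)\,d\mu_N\,d\mu_N$. Therefore $\iint\min(\mathsf k,M)\psi\psi\le r$, and we let $M\to\infty$.

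(b) Given $\psi\in\mathcal A_t$, let $z_i\ge0$ be the least number with $\int_0^{z_i}\psi=(N-i)/N$. These points are separated. Rounding them down gives $X\in\X_N$ with $x_1\le t$ and $\mu_N\to\psi$. By Lemma \ref{LSep},
\[
N^{-1}\E(X)=\int(V_N-\theta U_X)\,d\mu_N+O(L/N)\longrightarrow I_V(\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}(a)]
Since $F_V^b=F_V^\infty$, Proposition \ref{PGlobal} gives $N^{-2}\log\mathcal Z(\X_N)\to-F_V^\infty$. It also gives $N^{-2}\log\mathcal Z(x_1\le t)\to-F_V^t$. Now apply Lemma \ref{LWeight}.
\end{proof}

Let $d$ be the L\'evy distance. By Proposition \ref{PGlobal} and the uniqueness of $\phi$, for each $\e>0$ there is $c>0$ with $\P_N(d(\mu_N,\phi)>\e)\le e^{-cN^2}$ for large $N$. We can therefore choose $\e_N\to0$ so slowly that the set of \emph{typical configurations}
\begin{equation}\label{typ}
\T_N=\{X:d(\mu_N,\phi)\le\e_N\}\qquad\text{satisfies}\qquad\P_N(\T_N^c)\le e^{-N^{3/2}} .
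\end{equation}
From now on every $o(\cdot)$ is uniform over $X\in\T_N$. On $\T_N$, for fixed $\e>0$, the number of particles in $[b+\e,\infty)$ is $o(N)$, and the number in $(b-\e,\infty)$ is at least a positive multiple of $N$. In particular $x_1\ge b-o(1)$. By Lemma \ref{LSep}, for fixed $A\ge b+1$,
\begin{equation}\label{gdef}
g:=V_N-2\theta U_{X\cap[0,A]}\qquad\text{satisfies}\qquad\sup_{[0,A]}|g-G|=o(1).
\end{equation}

\section{Upper tail LDP}\label{S3}

The two bounds that we need are the following.

\begin{proposition}\label{PLow}
If $y\ge b$ and $0\le s\le y$, then
\[
\P_N(\T_N\cap\{s\le x_1<y\})\le e^{N(G(y)-J(s))+o(N)}\,\P_N(y\le x_1\le y+1/N).
\]
\end{proposition}

\begin{proposition}\label{PUp}
Assume the hypotheses of Theorem \ref{TRate}(a), or else assume condition \textup{(i)} or \textup{(iii)} of Theorem \ref{TMain} and put $\gamma=0$. Then for every $H>0$
\[
\limsup_{N\to\infty}\frac1N\log\P_N\big(x_1\ge b,\ G(x_1)\ge H\big)\le\gamma-H .
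\]
\end{proposition}

\subsection{Proof of Theorems \ref{TMain}(b),(c) and \ref{TRate}(a)}
Let $0\le s\le t$ and choose $y\ge\max(t,b)$ with $G(y)=J(t)$. The event $\{x_1\ge s\}$ is covered by $\{s\le x_1<y\}$ and $\{x_1\ge t\}$. Proposition \ref{PLow} therefore gives
\begin{equation}\label{lowtail}
\P_N(x_1\ge t)\ge e^{-N(J(t)-J(s))-o(N)}\,\P_N(\T_N\cap\{x_1\ge s\}).
\end{equation}
Taking $s=0$ proves the lower bound in Theorem \ref{TMain}(b). If $J(t)>0$, then $x_1\ge t$ implies $x_1\ge b$ and $G(x_1)\ge J(t)$. So Proposition \ref{PUp} proves Theorem \ref{TRate}(a) and \eqref{UT}. Note that (ii) is covered by the case $\gamma=0$ of Theorem \ref{TRate}(a).

We turn to (c). A closed set not containing $b$ meets $[0,b]$ in a subset of $[0,b-\e]$ for some $\e>0$. The LDP upper bound thus follows from \eqref{typ} and Proposition \ref{PUp}. Since $J>0$ on $(b,\infty)$, we have $x_1\to b$ in probability. This is the local lower bound at $b$. Together with Proposition \ref{PLow} for $s=0$, it gives the local lower bound at each $y>b$. The rate function is good because $G$ is continuous and tends to infinity.\qed

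\subsection{Proof of Proposition \ref{PLow}}
As in \cite[Section 5.3]{DD}, we move only the first particle. Let $X\in\T_N$ with $s\le x_1<y$. Obtain $X'\in\X_N$ by replacing $x_1$ with the first point $x_1'\ge y$ of $\LL_1$. Use \eqref{gdef} with $A=y+1$ to get
\[
\E(X')-\E(X)=g(x_1')-g(x_1)+O(\rho(1/N))=G(y)-G(x_1)+o(1).
\]
If $x_1\ge b$, then $G(x_1)\ge J(s)$. If $x_1<b$, then $J(s)=0$ and $G(x_1)=o(1)$, because $x_1\ge b-o(1)$. The map $X\mapsto X'$ is at most $(yN+1)$-to-one, so Lemma \ref{LWeight} finishes the proof.\qed

\subsection{Proof of Proposition \ref{PUp}}
We first show that a configuration whose energy can be lowered is unlikely. Define
\[
D(X)=\sup_{X'\in\X_N}\Big[\E(X)-\E(X')-\sum_{x\in X\setminus X'}\Big(N^{-1/2}+\frac{\Lambda(x)}N\Big)\Big].
\]
The choice $X'=X$ shows that $D(X)\ge0$.

\begin{lemma}\label{LD}
For large $N$ and all $d\ge0$ we have $\P_N(D>d)\le e^{-Nd}$.
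\end{lemma}

\begin{proof}
If $D(X)>d$, choose $X'\neq X$ for which the bracket exceeds $d$. By Lemma \ref{LWeight},
\[
\P_N(X)\le e^{-Nd}\,\P_N(X')\prod_{x\in X\setminus X'}N^Ce^{-\sqrt N-\Lambda(x)} .
\]
Given $X'$, the set $X$ is determined by $X'\setminus X$ and $X\setminus X'$, which have a common size $u\ge1$. There are at most $N^u$ choices for the first set. Each point of the second lies in $\bigcup_{i\le N}\LL_i$. By \eqref{latsum},
\[
\P_N(D>d)\le e^{-Nd}\sum_{u\ge1}\big(3N^{C+3}e^{-\sqrt N}\big)^u\le e^{-Nd}.\qedhere
\]
\end{proof}

Fix $\e\in(0,H/4)$. By Lemma \ref{LD} and \eqref{typ}, it suffices to show that
\begin{equation}\label{goal}
D(X)\ge H-\gamma-3\e-o(1)\qquad\text{for all }X\in\T_N\text{ with }x_1\ge b,\ G(x_1)\ge H .
\end{equation}
Fix such an $X$ and write $D=D(X)$. We may assume $D\le H$. The proof has six steps.

\step1 \emph{Notation.} Choose $a>b$ with $G\le\e$ on $[b,a]$. Choose $A>a+3$ such that $\frac12\xi\theta\Lambda(x)-C_0\ge H+1$ for $x\ge A-2$, and put $K=[a,A+1]$. For $x\ge b$ we have $G(x)\ge V(x)-2\theta\log x$, so $G\ge H+1$ on $[A-2,\infty)$.

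Let $g$ be as in \eqref{gdef}. Put $\hat g=\min(g,H)$ on $[0,A]$ and $\hat g=H$ on $(A,\infty)$. Then $\hat g$ is continuous and equals $H$ on $[A-2,\infty)$. Let $n$ and $m_0$ be the numbers of particles in $(A,\infty)$ and $(a,\infty)$, respectively. Then $1\le m_0=o(N)$. Fix integers $m=m(N)=o(N)$, independent of $X$, with $m>m_0$ and $m\ge N/L$. Define the \emph{heights}
\[
h_1=\hat g(x_1),\qquad h_i=\min\{\hat g(y):y\ge\max(x_i,a)\}\quad(2\le i\le N).
\]
They satisfy $H\ge h_1\ge h_2\ge\cdots$. Also $h_i=H$ for $i\le n$, $h_i\le\hat g(x_i)$ for $i\le m_0$, and
\begin{equation}\label{ends}
h_1\ge H-o(1),\qquad h_i=h_{m_0+1}\le\e+o(1)\quad\text{for }i>m_0 .
\end{equation}
If $u\ge1$ and $h_{u+1}<H$, then $n\le u$, and there is $y_u\in[\max(x_{u+1},a),A-2]$ with $g(y_u)=h_{u+1}$.

\step2 \emph{Replacing the top particles.} Let $1\le k\le m_0$ and $Y=\{x_{k+1},\dots,x_N\}$. Let $S\subset[0,A-1]$ be a set of $k$ points, disjoint from $Y$, such that $Y\cup S$ is separated. We claim that
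\begin{equation}\label{repl}
\E(X)-\E(Y\cup S)-\frac1N\sum_{i\le k}\Lambda(x_i)\ge\sum_{i\le k}h_i-\sum_{z\in S}g(z)-Ck\rho(k/N).
\end{equation}
Indeed, $\E(X)-\E(Y)=\sum_{i\le k}e_i$, where $e_i=V_N(x_i)-\frac{2\theta}N\sum_{j>i}\log(x_i-x_j)$. If $x_i\le A$, then $e_i=g(x_i)+O(\rho(k/N))$ by Lemma \ref{LSep}, and $\Lambda(x_i)/N\le C\rho(k/N)$. If $x_i>A$, then $e_i\ge V_N(x_i)-\theta\Lambda(x_i)\ge H+\Lambda(x_i)/N$. In both cases $e_i-\Lambda(x_i)/N\ge h_i-C\rho(k/N)$. Next,
\[
\E(Y\cup S)-\E(Y)=\sum_{z\in S}\Big[V_N(z)-\frac{2\theta}N\sum_{x\in Y}\log|z-x|-\theta U_{S\setminus\{z\}}(z)\Big].
\]
The points $x>A$ contribute negatively to the bracket, because $x-z>1$. By Lemma \ref{LSep} the bracket is at most $g(z)+C\rho(k/N)$. This proves \eqref{repl}.

\step3 \emph{Two inequalities for the heights.} For a large constant $C_1$ put
\[
\varpi_k=\omega_K\big(V_N;(2\theta+1)k/N\big)+C_1\rho(k/N)+2N^{-1/2}.
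\]
This is increasing in $k$. Moreover $\varpi_m\to0$, since $V_N\to V$ uniformly on $K$. We claim that
\begin{align}
h_1-h_{r+1}&\le D+(1+\log r)\,\varpi_r&&(1\le r<N),\label{I}\\
h_k-h_u&\le D/k+\varpi_u+(u/k)\,\varpi_1&&(1\le k\le u<N).\label{II}
\end{align}

For \eqref{I}, set $\Sigma_k=\sum_{i\le k}(h_i-h_{k+1})$. We first show that $\Sigma_k\le D+k\varpi_k$. We may assume $k\le m_0$, since $\Sigma_k=\Sigma_{m_0}$ for larger $k$. We may also assume $h_{k+1}<H$, since otherwise $\Sigma_k=0$. Let $z$ be the first point of $\LL_k$ with $z\ge y_k+\theta/N$, and let $S=\{z+j\theta/N:0\le j<k\}$. Then $Y\cup S\in\X_N$ and $S\subset[y_k,y_k+(k\theta+1)/N]$. Lemma \ref{LSep} bounds the variation of $g-V_N$ on this interval by $C\rho(k/N)$. So \eqref{repl} gives $D\ge\Sigma_k-k\varpi_k$.

Now $\Sigma_k-\Sigma_{k-1}=k(h_k-h_{k+1})$, with $\Sigma_0=0$. Summation by parts yields
\[
h_1-h_{r+1}=\frac{\Sigma_r}r+\sum_{k<r}\frac{\Sigma_k}{k(k+1)}\le D+\varpi_r\sum_{k\le r}\frac1k,
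\]
which proves \eqref{I}.

For \eqref{II} we prove the stronger bound with $h_{u+1}$ in place of $h_u$. It is trivial if $k>m_0$ or $h_{u+1}=H$. Otherwise, replace $u$ by $\min(u,m_0)$ and then $k$ by $\max(k,n)$. This does not change the left side and does not increase the right side. So we may assume $n\le k\le u\le m_0$ and $h_{u+1}<H$.

Consider the $2u$ points $y_u+j\theta/N$, $1\le j\le2u$. At most $u-k$ points of $Y$ exceed $y_u$, and each of them is at distance less than $\theta/N$ from at most two of these $2u$ points. We can thus select a set $S$ of $k$ of them such that $X''=Y\cup S$ is separated. The top $u$ points of $X''$ lie in $[a,A]$, and the others are $x_{u+1},\dots,x_N$.

Round $X''$ up to $X'\in\X_N$. Only the top $u$ points move, each by less than $1/N$. The logarithm of the distance between points $i<j$ changes by at most $1/(\theta(j-i))$. Hence
\[
|\E(X')-\E(X'')|\le u\,\omega_K(V_N;1/N)+2u(1+L)/N .
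\]
We also have $X\setminus X'\subset\{x_1,\dots,x_u\}$, and $\Lambda(x_i)\le\Lambda(A)$ for $i>k$. Together with \eqref{repl}, these facts give $D\ge k(h_k-h_{u+1})-k\varpi_u-u\varpi_1$. This proves \eqref{II}.

\step4 \emph{Condition \textup{(i)}.} Fix an integer $r\ge H/\e$ with $r\theta\in\mathbb Z$. If $h_{r+1}\le3\e$, then \eqref{goal} follows from \eqref{I} and \eqref{ends}. Suppose instead that $h_{r+1}>3\e$, so that $r<m_0$.

The interval $[(a+b)/2,a]$ contains $o(N)$ particles. It therefore has a subinterval of length $((r+1)\theta+1)/N$ that contains none. Let $u\ge m_0$ be the number of particles to its right. Delete $x_1,\dots,x_r$. In the empty subinterval insert a set $S$ of $r$ points with spacing $\theta/N$, whose lowest point is in $\LL_u$, at distance at least $\theta/N$ from both ends. The indices of $x_{r+1},\dots,x_u$ drop by $r$. Since $\LL_{i-r}=\LL_i$, the new set belongs to $\X_N$. As $g\le\e+o(1)$ on $S$, \eqref{repl} gives $D\ge2r\e-o(1)>H$. This contradicts $D\le H$.

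\step5 \emph{Condition \textup{(iii)}.} We may take $c\le1/2$, and then $\varpi_1=O(N^{-c})$. Fix an integer $r\ge1$. Put $k_0=r$ and $k_{j+1}=\min(m,\lfloor N^{c/2}\rfloor k_j)$. This sequence reaches $m$ in a bounded number of steps. Summing \eqref{II} over consecutive terms gives $h_r-h_m\le2H/r+o(1)$. By \eqref{I}, $h_1-h_r\le D+o(1)$. So \eqref{ends} gives $D\ge H-\e-2H/r-o(1)$, and we take $r\ge H/\e$.

\step6 \emph{The hypotheses of Theorem \ref{TRate}(a).} Since $V$ is regular and $m=o(N)$,
\begin{equation}\label{varpi}
\varpi_k\le\frac{\gamma+o(1)}L+o(1)\,\omega_*(k/N)\qquad\text{uniformly in }1\le k\le m .
\end{equation}
Fix $\eta\in(0,e^{-2})$ and let $s_*=\log(N/m)$. Then $s_*\to\infty$ and $s_*\le\log L$. Define
\[
s_0=\eta L,\qquad s_{j+1}=\max\Big(s_j-\frac12\log\frac L{s_j},\ s_*\Big),\qquad k_j=\lceil Ne^{-s_j}\rceil,
\]
and stop at the first $p$ with $s_p=s_*$. Thus $k_p=m$. By \eqref{varpi} we have $\varpi_{k_0}\le(\gamma+o(1))/L$. So \eqref{I} gives
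\begin{equation}\label{first}
h_1-h_{k_0}\le D+\gamma+o(1).
\end{equation}

All steps of the sequence $(s_j)$, except possibly the last, have length at least $1$. Hence $s_{p-i}\ge i$ for $1\le i\le p$, and $p\le\eta L$. Moreover $k_{j+1}/k_j\le2\sqrt{L/s_j}$. Put $\varphi(s)=\omega_*(e^{-s})=1/(s\log\log s)$, so that $\omega_*(k_j/N)\le2\varphi(s_j)$. Summing \eqref{II} and using \eqref{varpi}, we get
\begin{align*}
h_{k_0}-h_m&\le\frac{pH}{k_0}+\frac{p(\gamma+1)}L+o(1)\sum_{j=1}^p\varphi(s_j)+\frac{2(\gamma+1)}{\sqrt L}\sum_{j<p}s_j^{-1/2}\\
&\le5(\gamma+1)\sqrt\eta+o(1)\Big(1+\sum_{j=1}^p\varphi(s_j)\Big).
\end{align*}

We check that the last sum is bounded. Its last two terms are $o(1)$. The function $\varphi(s)/\log(L/s)$ decreases on $[s_*,L/e]$, and $s_j-s_{j+1}=\frac12\log(L/s_j)$ for $j\le p-2$. Therefore
\[
\sum_{j\le p-2}\varphi(s_j)\le2\int_{s_*}^{L/e}\frac{ds}{s\,\log\log s\,\log(L/s)}\le2+\frac{2\log\log L}{\log\log\sqrt L}=O(1).
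\]
Here we split the integral at $\sqrt L$. On the lower part we used $\log(L/s)\ge\frac12\log L$ and $\log\log s\ge1$. On the upper part we used $\log\log s\ge\log\log\sqrt L$.

With \eqref{first} and \eqref{ends}, this gives $D\ge H-\e-\gamma-5(\gamma+1)\sqrt\eta-o(1)$. Taking $\eta$ small proves \eqref{goal}.\qed

\section{Counterexamples for irrational $\theta$}\label{S4}

In this section $\theta$ is irrational, so the lattices $\LL_1,\dots,\LL_N$ are pairwise disjoint. We write $\P_N^W$ for the measure \eqref{PDef} with potential $W$.

\subsection{A pinning criterion}\label{S41}
Fix an admissible $V$, a point $t\ge0$ and a number $\gamma>J(t)$. For $0<\e<\min(1,\theta)/2$ put $a=b-\e$ and
\[
\Phi(x)=V(x)-2\theta\int_0^{b-2\e}\log(x-v)\,\phi(v)\,dv+\e x\quad(x\ge a),\qquad h_*=\min_{[a,\infty)}\Phi .
\]
For $h\ge h_*$ let $z(h)=\max\{x\ge a:\Phi(x)\le h\}$. The function $z$ is increasing, $\Phi(z(h))=h$, and $\Phi\ge h$ on $[z(h),\infty)$.

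As $\e\to0$, the difference $\Phi-G$ tends to $0$ uniformly on bounded parts of $[a,\infty)$. Also $\Phi(x)\ge V(x)-2\theta\log\max(x,1)$, which tends to infinity with $x$. Hence $h_*\to0$. There is $y\ge\max(t,b)$ with $G(y)=J(t)<\gamma$, so we can fix $\e$ such that
\begin{equation}\label{reach}
z\big(h_*+(1-\e)^2\gamma\big)\ge t .
\end{equation}
Put $A=z(h_*+\gamma+1)+1$.

Suppose that for each large $N$ we are given a number $\sigma>0$, separated points $y_1>\dots>y_m$ in $[a,A]$ with $y_i\in\LL_i$, and a continuous function $w\ge0$, such that
\begin{equation}\label{small}
\sigma+\|w\|\to0,\qquad\rho(m/N)+N^{-1/2}=o(\sigma).
\end{equation}
Let $\delta'$ be half of the least distance between distinct points of $\bigcup_{i\le N}\LL_i$, and define
\[
f(x)=\sigma\max_{i\le m}\big(1-|x-y_i|/\delta'\big)_+,\qquad V_N=V-w-f,\qquad\Psi=\Phi-w .
\]
These $V_N$ satisfy Definition \ref{Ass} with limit $V$. For $i\le m$, the restriction of $f$ to $\LL_i$ equals $\sigma$ at $y_i$ and $0$ elsewhere.

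\begin{lemma}\label{LPin}
Assume that for large $N$ the inequality
\begin{equation}\label{crit}
\sum_{i\le u}\big(\Psi(y_i)-\Psi(x_i)\big)\le(1-\e/2)\,u\sigma
\end{equation}
holds whenever $1\le u\le m$ and $x_1>\dots>x_u\ge a$ are separated points with $x_u<y_u$ and, if $u<m$, with $x_u\ge y_{u+1}+\theta/N$. Then $\P_N(x_1\ge y_1)\to1$.
\end{lemma}

\begin{proof}
Let $X\in\T_N$ with $x_1<y_1$. Since $m=o(N)$, we have $x_m\ge a$. Let $u\le m$ be the largest index such that $x_i<y_i$ for all $i\le u$. If $u<m$, then $x_{u+1}\ge y_{u+1}$. So \eqref{crit} applies to $x_1,\dots,x_u$.

The set $X'=\{y_1,\dots,y_u,x_{u+1},\dots,x_N\}$ belongs to $\X_N$. By Lemma \ref{LSep},
\[
\E(X')-\E(X)=\sum_{i\le u}\Big[V_N(y_i)-V_N(x_i)-\frac{2\theta}N\sum_{j>u}\log\frac{y_i-x_j}{x_i-x_j}\Big]+O\big(u\rho(m/N)\big).
\]
All the logarithms are positive, so for an upper bound we may keep only those with $x_j\le b-2\e$. By weak convergence, uniformly in $s\in[a,A]$ and $X\in\T_N$, for large $N$,
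\[
2\theta\int_{[0,b-2\e]}\frac{\mu_N(dv)}{s-v}\ge2\theta\int_0^{b-2\e}\frac{\phi(v)\,dv}{s-v}-\e .
\]
Integrate this over $s\in[x_i,y_i]$, and use $f(y_i)-f(x_i)=\sigma$. The $i$-th bracket is then at most $\Psi(y_i)-\Psi(x_i)-\sigma$. By \eqref{crit} and \eqref{small},
\[
D(X)\ge u\sigma\big(\e/2-o(1)\big)>\e\sigma/4 .
\]
Since $N\sigma\to\infty$, Lemma \ref{LD} and \eqref{typ} finish the proof.
\end{proof}

\subsection{Proof of Theorems \ref{TRate}(b) and \ref{TCounter}(c)}
Both results follow from Lemma \ref{LPin} with $w=0$.

\begin{proposition}\label{PSpike}
If $V$ is admissible and regular and $\gamma>J(t)$, there are continuous functions $f_N$ with $0\le f_N\le\gamma/L$ such that $\P_N^{V-f_N}(x_1\ge t)\to1$.
\end{proposition}

\begin{proof}
Take $w=0$, $\sigma=\gamma/L$, $m=\lfloor N^{1-\e}\rfloor$, and
\[
h_i=h_*+(1-\e)\,\sigma\log\frac{m+1}i,\qquad1\le i\le m+1 .
\]
For $i\le m$, obtain $y_i$ by rounding $z(h_i)+(m-i)\theta/N$ up to $\LL_i$. These points are separated and lie in $[a,A]$, and \eqref{small} holds. By \eqref{reach}, $y_1\ge t$. Since $y_i-z(h_i)=O(N^{-\e})$ and $V$ is regular, $\Phi(y_i)=h_i+o(\sigma)$ uniformly in $i$.

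Let $u$ and $x_1,\dots,x_u$ be as in Lemma \ref{LPin}. Then $\Phi(x_i)\ge h_{u+1}$. For $u<m$ this holds because $x_i\ge z(h_{u+1})$, and for $u=m$ because $h_{m+1}=h_*$. The left side of \eqref{crit} is thus at most
\[
(1-\e)\,\sigma\log\frac{(u+1)^u}{u!}+o(u\sigma)\le(1-\e+o(1))\,u\sigma,
\]
since $(u+1)^u/u!=\prod_{i\le u}(1+1/i)^i\le e^u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TRate}(b)]
Let $t_*=\min\{t:J(t)=\gamma\}$. Apply Proposition \ref{PSpike} along a sequence of points increasing to $t_*$. A diagonal argument gives one sequence $V_N=V-f_N$, with $0\le f_N\le\gamma/L$, such that $\P_N(x_1\ge s)\to1$ for all $s<t_*$. This proves the claim for $t<t_*$. For $t\ge t_*$ the lower bound follows from \eqref{lowtail} as $s\uparrow t_*$. The upper bound is Theorem \ref{TRate}(a).
\end{proof}

We will use twice the following consequence of \eqref{PDef}. For every event $E$,
\begin{equation}\label{stab}
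\P_N^W(E)\le e^{2N^2\|W-W'\|}\,\P_N^{W'}(E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{TCounter}(c)]
Let $\mathcal U_n$ be the set of $f\in C_b$ such that $\P_N^{V+f}(x_1\ge n)>1-1/n$ for some $N\ge\max(n,1/(\xi\theta))$. It is open by \eqref{stab}. To see that it is dense, approximate a given $V+f$ uniformly by a locally Lipschitz function $W$. Then apply Proposition \ref{PSpike} to $W$, with $t=n$ and any $\gamma>J_W(n)$. The resulting perturbations of $W$ tend to $0$ uniformly. By Baire's theorem $\bigcap_n\mathcal U_n$ is a dense $G_\delta$, and its elements have the required property.
\end{proof}

\subsection{Proof of Theorem \ref{TCounter}(a),(b)}
We now pack the particles into blocks and let $w$ create one well under each block. We keep the notation of Section \ref{S41}.

\begin{lemma}\label{LWell}
Let $V$ be locally Lipschitz on $(0,\infty)$. Suppose that for each large $N$ we are given $\sigma>0$, positive integers $k_0,\dots,k_p$ with $k_{j+1}\le k_j/2$, and numbers $d_j\ge\sigma$ and $\delta_j>0$ for $0\le j\le p$. Assume that $\max_jd_j\to0$, that $\sum_jd_j\to\gamma$, and that, uniformly in $j$,
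\begin{gather}
\rho(k_0/N)+N^{-1/2}+\delta_j=o(\sigma),\label{W1}\\
d_jk_{j+1}=o(\sigma k_j),\qquad1+N\delta_j=o(\sigma k_{j+1})\qquad(j<p).\label{W2}
\end{gather}
Then there are points $y_i$ and a function $w=\max_jw_j$, where $0\le w_j\le d_j$ and $w_j$ has Lipschitz constant $d_j/\delta_j$, such that $\P_N^{V-w-f}(x_1\ge t)\to1$.
\end{lemma}

\begin{proof}
Put $m=k_0$, $k_{p+1}=0$, $h_{-1}=h_*$ and $h_j=h_{j-1}+d_j$. Block $j$ consists of the indices $k_{j+1}<i\le k_j$. Obtain $y_{k_j}$ by rounding $z(h_j)$ up to $\LL_{k_j}$, and set $y_i=y_{k_j}+(k_j-i)\theta/N$ in block $j$. Let $B_j$ be the convex hull of these points, and put
\[
w_j(x)=d_j\big(1-\operatorname{dist}(x,B_j)/\delta_j\big)_+ .
\]
By \eqref{W1}, the support of $w_j$ is within $o(\sigma)$ of $z(h_j)$. Since $\Phi$ is Lipschitz on $[a,A]$, we have $z(h_j)-z(h_{j-1})\ge\sigma/C$. So the supports are disjoint subsets of $[a,A]$, the $y_i$ are separated, and $\Phi=h_j+o(\sigma)$ on the support of $w_j$. Condition \eqref{small} holds. Since $h_p\to h_*+\gamma$, \eqref{reach} gives $y_1\ge t$.

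It remains to verify \eqref{crit}. The conditions on $x_u$ exclude $y_u=y_{u+1}+\theta/N$, so $u=k_j$ for some $j$. In block $r$ we have $\Psi(y_i)=h_{r-1}+o(\sigma)$. Hence, by \eqref{W2} and $\sum_{r\ge j}k_r\le2u$,
\[
\sum_{i\le u}\big(\Psi(y_i)-h_{j-1}\big)=\sum_{r=j}^{p-1}d_rk_{r+1}+o(u\sigma)=o(u\sigma).
\]

Next consider the $x_i$. If $j\ge1$, they all lie to the right of $B_{j-1}$. So for every $j\ge0$ we have $\Phi(x_i)\ge h_{j-1}$. On the support of $w_r$ with $r\ge j$, we have $\Psi\ge h_{r-1}-o(\sigma)\ge h_{j-1}-o(\sigma)$. Thus $\Psi(x_i)\ge h_{j-1}-o(\sigma)$, unless $j\ge1$ and $x_i$ lies in the interval of length $\delta_{j-1}$ just to the right of $B_{j-1}$. By separation and \eqref{W2}, there are at most $1+N\delta_{j-1}/\theta=o(u\sigma)$ such exceptional points. Each of them has $\Psi(x_i)\ge h_{j-1}-1$.

The left side of \eqref{crit} is therefore at most $o(u\sigma)$, and Lemma \ref{LPin} applies.
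\end{proof}

\begin{proof}[Proof of Theorem \ref{TCounter}(b)]
Fix $\gamma>J(t)$ and let $\sigma=\sigma_N$. Let $p\to\infty$ so slowly that $N^{-1/(4p)}=o(\sigma)$ and $\gamma/(p+1)\ge\sigma$. The hypotheses of Lemma \ref{LWell} hold with
\[
k_j=\lfloor N^{1/2-j/(4p)}\rfloor,\qquad d_j=\frac\gamma{p+1},\qquad\delta_j=\frac1{N\sigma}.
\]
For large $N$ the function $w$ has Lipschitz constant at most $N\sigma$, and $0\le f\le\sigma$. Hence $V_N=V-w-f$ satisfies $\omega_K(V_N;1/N)\le2\sigma+O(1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TCounter}(a)]
The proof has three steps.

\step1 Let $V$ be admissible and locally Lipschitz on $(0,\infty)$, and let $\gamma>J(t)$. Let $N\to\infty$ along the denominators of the continued fraction convergents of $\theta$. We construct Lipschitz functions $q_N\ge0$ with
\begin{equation}\label{qN}
\|q_N\|\to0,\qquad\omega(q_N;\delta)\le(4\gamma+3)\,\omega_*(\delta)\quad(\delta\le\delta_0),\qquad\P_N^{V-q_N}(x_1\ge t)\to1 .
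\end{equation}
Put $s_0=\sqrt L$ and $s_{j+1}=s_j+2\log(L/s_j)$, and stop at the first $p$ with $s_p\ge L/\log L$. Take
\[
\sigma=\frac1{L\log\log L},\qquad k_j=\lfloor Ne^{-s_j}\rfloor,\qquad d_j=\frac{2\gamma}{s_j\log\log L},\qquad\delta_j=e^{-2s_j}.
\]
Then $\sigma\le d_j\le d_0\to0$. Condition \eqref{W1} holds because $k_0/N$ and $\delta_j$ are at most $e^{-\sqrt L}$. For $j<p$ we have
\[
\frac{k_{j+1}}{k_j}\le2\Big(\frac{s_j}L\Big)^2,\qquad\frac{d_jk_{j+1}}{k_j}\le\frac{4\gamma\sigma}{\log L},\qquad k_{j+1}\ge\frac{Ne^{-s_j}}{2L}\ge\sqrt N .
\]
These bounds give $k_{j+1}\le k_j/2$ and \eqref{W2}. On each interval $[s_j,s_{j+1}]$ the function $s\log(L/s)$ changes by a factor $1+o(1)$. Therefore
\[
\sum_jd_j=\frac{\gamma+o(1)}{\log\log L}\int_{\sqrt L}^{L/\log L}\frac{ds}{s\log(L/s)}+o(1)\longrightarrow\gamma .
\]
So Lemma \ref{LWell} applies, and we put $q_N=w+f$.

Suppose a function takes values in $[0,d]$ and has Lipschitz constant $d/\delta_1$, where $\delta_1\le\delta_0$ and $d\le c\,\omega_*(\delta_1)$. Then its modulus of continuity is at most $c\,\omega_*$ on $(0,\delta_0]$, by the two monotonicity properties of $\omega_*$. Since $d_j\le4\gamma\,\omega_*(\delta_j)$, the modulus of $w$ is at most $4\gamma\,\omega_*$.

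For our values of $N$, the best approximation property of convergents gives $\operatorname{dist}(k\theta,\mathbb Z)\ge1/(2N)$ for $1\le k<N$. So $\delta'\ge1/(4N^2)$ in the definition of $f$. Since $\sigma\le3\,\omega_*(1/(4N^2))$, the modulus of $f$ is at most $3\,\omega_*$. This proves \eqref{qN}.

\step2 We find $t$ and $\gamma$ such that $0<J_W(t)<\gamma$ for every continuous $W$ with $|W(x)-x|\le1$ for all $x\ge0$. Denote by $\phi_W$, $b_W$, $G_W$ the objects attached to $W$. In this step we do not normalize $G_W(b_W)$.

Since $\phi_W\le1/\theta$, we have $G_W(x)\le W(x)+4\le x+5$. The inequality $\phi_W<1/\theta$ holds on a subset of $[0,2\theta]$ of positive measure, so $G_W(b_W)\le2\theta+5$. For $x\ge b_W$ we have $G_W(x)\ge\chi(x):=x-1-2\theta\log x$.

Choose $t$ with $\chi\ge2\theta+6$ on $[t,\infty)$. Then $b_W<t$ and $1\le J_W(t)\le t+5-\min\chi$. We take $\gamma=t+6-\min\chi$.

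\step3 Start with $V^0(x)=x$, $N_0=1$ and $\eta_0=\delta_0$. Given $V^{n-1}$, apply Steps 1 and 2 to it. We obtain $N_n>N_{n-1}$ and a function $q^n$ with the modulus bound in \eqref{qN} such that, with $V^n=V^{n-1}-q^n$,
\[
\P_{N_n}^{V^n}(x_1\ge t)\ge1-\frac1n,\qquad\|q^n\|\le2^{-n}\min\big(N_{n-1}^{-2},\,\omega_*(\eta_{n-1})\big).
\]
Since $q^n$ is Lipschitz, we can then choose $\eta_n<\eta_{n-1}/2$ with $\omega(q^n;\delta)\le2^{-n}\omega_*(\delta)$ for $\delta\le\eta_n$. Every $V^n$ is Lipschitz and within $1$ of $V^0$, so the induction continues.

Let $V=\lim_nV^n$. This function is admissible, and $J_V(t)>0$ by Step 2. If $\delta\in(\eta_n,\eta_{n-1}]$, then $\omega(q^r;\delta)\le2^{-r}\omega_*(\delta)$ for all $r\ne n$. Hence $\omega(V;\delta)\le\delta+(4\gamma+4)\,\omega_*(\delta)$. Finally $\|V-V^n\|\le2^{-n}N_n^{-2}$, so \eqref{stab} gives $\P_{N_n}^V(x_1\ge t)\to1$.
\end{proof}

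\section{Appendix}\label{S5}

\begin{proof}[Proof of Lemma \ref{LSep}]
List the points $z_1,z_2,\dots$ of $Z$ in order of increasing distance from $x$, and put $r_i=\max(|x-z_i|,\theta/N)$. Separation gives $|x-z_i|\ge(i-1)\theta/(2N)$. Hence $i\theta/(3N)\le r_i\le\max(A,\theta)$. The first bound now follows from $\sum_{i\le k}\log(N/i)\le k\log(eN/k)$.

For the second, put $\delta=|x-y|$ and $c=3/\theta$. Then
\[
U_Z(y)-U_Z(x)\le\frac1N\sum_i\log\Big(1+\frac\delta{r_i}\Big)\le\int_0^1\log\Big(1+\frac{c\delta}s\Big)ds=\log(1+c\delta)+c\delta\log\Big(1+\frac1{c\delta}\Big).
\]
The right side is at most $C\rho(\delta)$, and we may exchange $x$ and $y$.

For the last claim, fix $x\in[0,A]$ and $\delta\in(0,1)$. The functions $v\mapsto\delta^{-1}\int_x^{x+\delta}\log\max(|y-v|,\theta/N)\,dy$ converge uniformly to the continuous function $v\mapsto\delta^{-1}\int_x^{x+\delta}\log|y-v|\,dy$. So the average of $U_{Z_N}$ over $[x,x+\delta]$ converges to that of $\int\log|\cdot-v|\psi(v)\,dv$. This limit function is continuous, since $\psi$ is bounded. The $U_{Z_N}$ are equicontinuous on $[0,A+1]$ by the second bound. Uniform convergence follows.
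\end{proof}

\begin{proof}[Proof of Lemma \ref{LWeight}]
Take $R(X)=\sum_{i<j}\log\big(Q_\theta(\ell_i-\ell_j)/(\ell_i-\ell_j)^{2\theta}\big)$. By Stirling's formula, or by \cite[Lemma 2.14]{DD}, we have $|\log Q_\theta(x)-2\theta\log x|\le C/x$ for $x\ge\theta$. Since $|\ell_i-\ell_j|\ge\theta|i-j|$, the terms involving any one particle have absolute values summing to at most $CL$. This gives the first bound. It also gives the second, because the pairs inside $X\cap X'$ cancel in $R(X)-R(X')$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDG} G. Ben Arous, A. Dembo and A. Guionnet, Aging of spherical spin glasses, \emph{Probab. Theory Related Fields} 120 (2001), 1--67.
\bibitem{BG} G. Ben Arous and A. Guionnet, Large deviations for Wigner's law and Voiculescu's non-commutative entropy, \emph{Probab. Theory Related Fields} 108 (1997), 517--542.
\bibitem{BGG} A. Borodin, V. Gorin and A. Guionnet, Gaussian asymptotics of discrete $\beta$-ensembles, \emph{Publ. Math. IH\'ES} 125 (2017), 1--78.
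\bibitem{BoGG} G. Borot, V. Gorin and A. Guionnet, Macroscopic asymptotics in discrete beta-ensembles and random tilings, arXiv:2601.16377.
\bibitem{BoG} G. Borot and A. Guionnet, Asymptotic expansion of $\beta$ matrix models in the one-cut regime, \emph{Comm. Math. Phys.} 317 (2013), 447--483.
\bibitem{DD} S. Das and E. Dimitrov, Large deviations for discrete $\beta$-ensembles, arXiv:2103.15227.
\bibitem{DZ} E. Dimitrov and H. Zhang, A global large deviation principle for discrete $\beta$-ensembles, \emph{Electron. J. Probab.} 28 (2023), no. 105, 1--28.
\bibitem{DS} P. D. Dragnev and E. B. Saff, Constrained energy problems with applications to orthogonal polynomials of a discrete variable, \emph{J. Anal. Math.} 72 (1997), 223--259.
\bibitem{FGSW} C. Fan, A. Guionnet, Y. Song and A. Wang, Convergence of eigenvalues to the support of the limiting measure in critical $\beta$ matrix models, arXiv:1402.1796.
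\bibitem{Fe} D. F\'eral, On large deviations for the spectral measure of discrete Coulomb gas, in \emph{S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math. 1934, Springer, 2008, 19--49.
\bibitem{Jo} K. Johansson, Shape fluctuations and random matrices, \emph{Comm. Math. Phys.} 209 (2000), 437--476.
\bibitem{WZ} S. Wang and Q. Zeng, Lower tail large deviations of the extreme eigenvalue of $\beta$-ensembles, arXiv:2611.41242.
\end{thebibliography}

\end{document}
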